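\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\Min}{Min}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Trace monoids in one-relator groups]{Trace monoids and right-angled Artin subgroups in one-relator groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{One-relator groups, right-angled Artin groups, trace monoids, free products}
\subjclass{20F05 (primary), 20E06, 20E08, 20M05 (secondary)}

\begin{document}

\begin{abstract}
Minasyan and Valiunas proved that a one-relator group containing the trace monoid $T(\Gamma)$ of a finite forest $\Gamma$ with at least one edge also contains the right-angled Artin group $A(\Gamma)$. We give a short proof of this theorem, based on Bass--Serre theory and classical facts about free groups and one-relator groups. In particular, we make no use of acylindrical hyperbolicity.
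\end{abstract}

\maketitle

\section{Introduction}

Every finite simplicial graph $\Gamma$ determines a presentation
\[
\langle V(\Gamma)\mid uv=vu \text{ for each edge } \{u,v\}\rangle .
\]
The group with this presentation is the \emph{right-angled Artin group} $A(\Gamma)$, and the monoid with this presentation is the \emph{trace monoid} $T(\Gamma)$. We write $P_n$ for the path on $n$ vertices and $F_r$ for the free group of rank $r$, so that $A(P_2)\cong\Z^2$ and $A(P_3)\cong F_2\times\Z$.

We are concerned with copies of these groups and monoids in a \emph{one-relator group}
\begin{equation}\label{eq:G}
G=\langle x_1,\dots,x_k\mid W=1\rangle,
\end{equation}
where $W$ is cyclically reduced and may be a proper power. Gray \cite{Gray} used subgroups isomorphic to $A(P_4)$ to obtain undecidability results for one-relator groups and inverse monoids. Foniqi, Gray and Nyberg-Brodda \cite{FGNB} showed that a copy of $T(P_4)$ already makes the rational subset membership problem undecidable, and asked whether a one-relator group can contain $T(P_4)$ without containing $A(P_4)$. Minasyan and Valiunas showed that it cannot, and our aim is to give a simpler proof of their result.

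\begin{thm}[{\cite[Theorem~1.1]{MV}}]\label{thm:main}
Suppose that $\Gamma$ is a finite forest which has an edge. Then every one-relator group with a submonoid isomorphic to $T(\Gamma)$ has a subgroup isomorphic to $A(\Gamma)$.
\end{thm}

\begin{rem}
The edge is needed, since the solvable group $BS(1,2)$ contains a free monoid of rank $2$; see \cite[Example~1.4]{MV}.
\end{rem}

As in \cite{MV}, the theorem is assembled from two statements. The first deals with paths.

\begin{thm}[{\cite[Theorem~1.5]{MV}}]\label{thm:paths}
Let $n\in\{3,4\}$. In a one-relator group, the subgroup generated by any copy of $T(P_n)$ contains a copy of $A(P_n)$.
\end{thm}

The second is needed for disconnected graphs. A group \emph{commensurates} an infinite cyclic subgroup $C$ if $C\cap gCg^{-1}\neq\{1\}$ for each of its elements $g$.

\begin{thm}\label{thm:free}
Let $G$ be a one-relator group and let $K\leqslant G$ be isomorphic to $\Z^2$ or to $F_2\times\Z$. Then $K*\Z$ embeds in $G$, or some infinite cyclic subgroup of $K$ is commensurated by a finite index subgroup of $G$.
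\end{thm}

In \cite{MV}, Theorem~\ref{thm:paths} is proved by examining five configurations of axes and fixed subtrees for $n=3$ and four for $n=4$. We need two for each. The main saving is that, for $n=4$, one amalgamation of $A(P_3)$ with a conjugate of itself covers every configuration in which one of the two middle generators is elliptic.

The larger simplification concerns free products. Theorem~\ref{thm:free} follows from \cite[Theorem~1.7]{MV}, whose proof relies on the theory of acylindrically hyperbolic groups \cite{Osin,MO,AD}, on the theorem of Genevois and Horbez about free-by-cyclic groups \cite{GH}, and on Kropholler's work on groups of cohomological dimension two \cite{Kr}. We use none of these. Non-ascending HNN-extensions are handled by one ping-pong argument. The hard case is that of a free-by-cyclic group. There we use $K$ itself to split a finite index subgroup in a second way, and then either the same ping-pong argument applies, or the free product is visible in the abelianisation of a free subgroup. We do not recover the results of \cite{MV} on property $P_{nai}$ and $C^*$-simplicity, which Theorem~\ref{thm:main} does not require.

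Several ingredients are borrowed, although all the arguments are given in full. From \cite{MV} come the overall reduction, the rearrangement of relations in Lemma~\ref{lem:monoid}, the method of Case~1 in Section~\ref{sec:P4}, and the idea of applying Bagherzadeh's theorem to an edge and its image under a central element. For torsion-free groups Lemma~\ref{lem:centre} follows from a theorem of Bieri \cite[Corollary~8.7]{Bieri}, and its relevance is pointed out in \cite{MV}. Proposition~\ref{prop:HNN} is an elementary counterpart of \cite[Theorem~2.1]{MO} and \cite[Lemma~2.1]{NB}, where the conclusion is acylindrical hyperbolicity. The treatment of strictly ascending HNN-extensions follows Bamberger and Wise \cite[Theorem~3.1]{BW} and \cite[Lemma~5.2]{MV}. Using M.~Hall's theorem to raise the first Betti number of a mapping torus containing $\Z^2$ is an idea of Button \cite{Button}.

Section~\ref{sec:prelim} states the results that we quote. Sections~\ref{sec:P3} and~\ref{sec:P4} prove Theorem~\ref{thm:paths}. Sections~\ref{sec:nonasc} and~\ref{sec:asc} construct free products in HNN-extensions, and Section~\ref{sec:proof} deduces Theorems~\ref{thm:free} and~\ref{thm:main}.

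\section{Preliminaries}\label{sec:prelim}

\subsection{Group actions on trees}
All actions on trees are without edge inversions; see \cite{DD} for background. We write $\Min(g)$ for the fixed subtree $\fix(g)$ if $g$ is elliptic, and for the axis of $g$ if $g$ is hyperbolic. The centraliser of $g$ preserves $\Min(g)$, and acts on it by translations when $g$ is hyperbolic. An elliptic element fixes a vertex in every subtree that it preserves. Deleting an open edge leaves two components, whose vertex sets we call \emph{half-trees}. Stabilisers of segments are always pointwise, and the trivial group counts as cyclic.

We need three standard results.

\begin{lemma}[Ping-pong; cf.\ {\cite[Proposition~III.12.4]{LS}}]\label{lem:pp}
Let $K_1,K_2$ be subgroups of a group acting on a set, and let $C$ be a subgroup of infinite index in both. Suppose that $\Omega_1,\Omega_2$ are disjoint non-empty $C$-invariant subsets such that $k\,\Omega_j\subseteq\Omega_i$ whenever $i\ne j$ and $k\in K_i\setminus C$. Then the natural map $K_1*_CK_2\to\langle K_1,K_2\rangle$ is an isomorphism.
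\end{lemma}

Indeed, an element of the amalgam outside $C$ is conjugate to a reduced word of odd length, and such a word sends one of the two sets into the other.

\begin{thm}[\cite{KPS}; see also \cite{DD}]\label{thm:KPS}
If a finitely generated group acts on a tree with finite edge stabilisers, then its vertex stabilisers are finitely generated. If they are also virtually free, then so is the group.
\end{thm}

\begin{thm}[{\cite[Theorem~A]{BS}}]\label{thm:BS}
Let $G$ be finitely presented, let $\psi\colon G\to\Z$ be a homomorphism and let $\psi(x)=1$. Then $G$ is an HNN-extension, with stable letter $x$, of a finitely generated subgroup of $\ker\psi$.
\end{thm}

\subsection{One-relator groups}
A \emph{Magnus subgroup} of the group \eqref{eq:G} is one generated by a subset of $\{x_1,\dots,x_k\}$ that omits a letter occurring in $W$. It is free by the Freiheitssatz. By a \emph{Magnus splitting} we mean a decomposition of a group as an HNN-extension of a finitely generated one-relator group in which both associated subgroups are Magnus subgroups.

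If $W$ involves at most one generator then $G$ is a free product of cyclic groups, and all centralisers of non-trivial elements are cyclic. Otherwise the following applies.

\begin{thm}[Magnus, Moldavanskii; see {\cite[Section~IV.5]{LS}}]\label{thm:MM}
Suppose that $W$ involves at least two generators. Then
\begin{enumerate}[label=\rm(\roman*)]
\item $G$ has a Magnus splitting;
\item $G$ embeds in a group with a Magnus splitting whose base group has a relator shorter than $W$.
\end{enumerate}
\end{thm}

For (i), one changes the basis so that some generator $s$ has exponent sum zero in $W$, and rewrites $W$ in terms of finitely many conjugates $s^jx_is^{-j}$.

Bagherzadeh \cite[Theorem~B]{Bagh} proved that if $M$ is a Magnus subgroup of a one-relator group and $g\notin M$, then $M\cap gMg^{-1}$ is cyclic. We apply this as follows.

\begin{lemma}\label{lem:turn}
Let $\cT$ be the Bass--Serre tree of a Magnus splitting, with its invariant orientation. Edge stabilisers are free, and the following hold.
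\begin{enumerate}[label=\rm(\roman*)]
\item Two distinct edges with the same initial vertex, or with the same terminal vertex, form a segment with cyclic stabiliser.
\item If an edge $e$ does not lie in $\Min(g)$, then the stabiliser of $e$ in the centraliser of $g$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
The two edges in (i) differ by an element fixing their common vertex, so (i) is Bagherzadeh's theorem. In (ii), the edges $e$ and $ge$ are distinct and equidistant from $\Min(g)$, and they both point towards it or both point away from it. The segment that they span therefore traverses them with opposite orientations, and so contains two consecutive edges as in (i). An element that commutes with $g$ and fixes $e$ also fixes $ge$, and hence this segment.
\end{proof}

\subsection{Free groups}
By \emph{M.~Hall's theorem}, a finitely generated subgroup of a free group is a free factor of a finite index subgroup \cite[Proposition~I.3.10]{LS}. By Kurosh's theorem, the intersection of two free factors is a free factor of each. We also use the \emph{large powers property}: if $g_1,\dots,g_r$ are non-trivial elements of a free group and $\langle g_i\rangle\cap\langle g_j\rangle=\{1\}$ for $i\ne j$, then $g_1^m,\dots,g_r^m$ freely generate a free group for some $m\geq1$ (cf.\ \cite[Proposition~III.$\Gamma$.3.20]{BH}).

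\subsection{Trace monoids and right-angled Artin groups}
Given an embedding of $T(\Gamma)$ in a group, we identify the vertices of $\Gamma$ with their images. The next lemma contains everything we need about such an embedding.

\begin{lemma}\label{lem:monoid}
Suppose that $T(\Gamma)$ is embedded in a group. Let $\{a,b\}$ be an edge of $\Gamma$ and let $n\geq1$.
\begin{enumerate}[label=\rm(\roman*)]
\item $\langle a,b\rangle\cong\Z^2$.
\item If $a,b,c$ is an induced path, then $a^n$ and $c^n$ do not commute modulo $\langle b\rangle$.
\item If $\{c,d\}$ is an edge disjoint from $\{a,b\}$, then $\langle a,b\rangle\cap\langle c,d\rangle=\{1\}$.
\item If $t$ is a vertex in another component of $\Gamma$, then $\langle a,b\rangle\cap t^n\langle a,b\rangle t^{-n}=\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relations of $T(\Gamma)$ preserve the number of occurrences of each letter and the relative order of non-adjacent letters. This gives (i), and it excludes any equality $a^nc^nb^i=c^na^nb^j$ with $i,j\geq0$, which gives (ii).

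Write an element of $\langle a,b\rangle$ as $p^{-1}q$, where $p,q$ are positive words in $a,b$. If it lies in the intersection in (iii) or (iv), then $qp'=pq'$ or $qt^np'=pt^nq'$, where $p',q'$ are positive words in $c,d$ or in $a,b$ respectively. Counting the letters $a$ and $b$, before the first $t$ in the second case, shows that $p=q$.
\end{proof}

\begin{thm}[{\cite[Theorem~1.8]{KK}}]\label{thm:KK}
The group $A(P_4)$ contains $A(\Gamma)$ for every finite forest $\Gamma$.
\end{thm}

\section{Generating \texorpdfstring{$A(P_3)$}{A(P3)}}\label{sec:P3}

\begin{lemma}\label{lem:centre}
Let $H$ be a finitely generated subgroup of a one-relator group, and let $b$ be a central element of $H$ of infinite order. Then $H/\langle b\rangle$ is virtually free.
\end{lemma}

\begin{proof}
We use induction on the length of the relator. If it involves at most one generator then $H$ is cyclic. Otherwise, let $H$ act on the Bass--Serre tree provided by Theorem~\ref{thm:MM}(ii).

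If $b$ is hyperbolic then $H$ acts on its axis by translations. The kernel of this action is free, and it maps isomorphically onto a finite index subgroup of $H/\langle b\rangle$.

If $b$ is elliptic then $H/\langle b\rangle$ acts on $\fix(b)$. The stabiliser in $H$ of an edge of $\fix(b)$ is a free group in which $b$ is central, so it is cyclic and has finite image in $H/\langle b\rangle$. By Theorem~\ref{thm:KPS} the vertex stabilisers in $H/\langle b\rangle$ are finitely generated. Their preimages in $H$ are conjugate into the base group, so they are virtually free by induction. Now apply Theorem~\ref{thm:KPS} again.
\end{proof}

\begin{prop}\label{prop:P3}
Suppose that $T(P_3)$ is embedded in a one-relator group, with consecutive vertices $a,b,c$. Then for some $n\geq1$ the group $\langle a^n,c^n\rangle$ is free of rank $2$ and $\langle a^n,b,c^n\rangle=\langle a^n,c^n\rangle\times\langle b\rangle\cong A(P_3)$.
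\end{prop}

\begin{proof}
By Lemma~\ref{lem:centre}, for some $n\geq1$ the images of $a^n$ and $c^n$ lie in a free subgroup of $\langle a,b,c\rangle/\langle b\rangle$. They do not commute, by Lemma~\ref{lem:monoid}(ii), so they freely generate a free group of rank $2$. Hence so do $a^n$ and $c^n$, and $\langle a^n,c^n\rangle\cap\langle b\rangle=\{1\}$.
\end{proof}

\section{Embedding \texorpdfstring{$A(P_4)$}{A(P4)}}\label{sec:P4}

Together with Proposition~\ref{prop:P3}, the following proves Theorem~\ref{thm:paths}.

\begin{prop}\label{prop:P4}
Suppose that $T(P_4)$ is embedded in a one-relator group, with consecutive vertices $a,b,c,d$. Then $\langle a,b,c,d\rangle$ contains a copy of $A(P_4)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:P3} and Lemma~\ref{lem:monoid}, after replacing the four elements by powers we have
\begin{gather*}
K_1=\langle a,b,c\rangle=\langle a,c\rangle\times\langle b\rangle,\qquad
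K_2=\langle b,c,d\rangle=\langle b,d\rangle\times\langle c\rangle,\\
\langle a,c\rangle\cong\langle b,d\rangle\cong F_2,\qquad \langle a,b\rangle\cap\langle c,d\rangle=\{1\},
\end{gather*}
with $b$ and $c$ of infinite order. These conditions are unchanged if the order of $a,b,c,d$ is reversed. Put $H=\langle a,b,c,d\rangle$. Among the one-relator groups in which $H$ embeds, take one with the shortest relator. Since $H$ contains $\Z^2$, Theorem~\ref{thm:MM}(ii) applies to it. By minimality, $H$ fixes no vertex of the resulting Bass--Serre tree.

\medskip\noindent\emph{Case 1: $b$ and $c$ are hyperbolic.}
They have the same axis, and each generator of $H$ commutes with one of them. So $H$ acts on this axis by translations, which gives a homomorphism $\tau\colon H\to\Z$ with free kernel. Passing to non-zero powers of $b$ and $c$, we may assume that $\tau(b)=\tau(c)\neq0$. Put $y=b^{-1}c$, and choose non-trivial elements $x\in\langle a,b\rangle$ and $w\in\langle c,d\rangle$ of $\ker\tau$.

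The pairwise intersections of $\langle a,b\rangle$, $\langle b,c\rangle$ and $\langle c,d\rangle$ are $\langle b\rangle$, $\langle c\rangle$ and $\{1\}$, and all of these meet $\ker\tau$ trivially. By the large powers property, $x^m,y^m,w^m$ freely generate a free group for some $m\geq1$. Let $\alpha,\beta,\gamma,\delta$ be the consecutive generators of $A(P_4)$, and define a homomorphism $\varphi\colon A(P_4)\to H$ by
\[
\alpha\mapsto x^mb^m,\qquad \beta\mapsto b^m,\qquad \gamma\mapsto c^m,\qquad \delta\mapsto c^mw^m .
\]
It sends $\xi=\alpha\beta^{-1}$, $\eta=\beta^{-1}\gamma$ and $\omega=\gamma^{-1}\delta$ to $x^m$, $y^m$ and $w^m$, so it is injective on $E=\langle\xi,\eta,\omega\rangle$. The element $\beta$ commutes with $\xi$ and $\eta$, and $\beta\omega\beta^{-1}=\eta^{-1}\omega\eta$. Hence $\beta$ normalises $E$, and $A(P_4)=E\langle\beta\rangle$. As $\tau\varphi$ vanishes on $E$ but not on $\beta$, we have $\ker\varphi\leqslant E$. Thus $\varphi$ is injective.

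\medskip\noindent\emph{Case 2: at least one of $b$ and $c$ is elliptic.}
By symmetry we may assume that $c$ is elliptic and $K_2$ fixes no vertex. This is clear if one of $b,c$ is hyperbolic. If both are elliptic then $\langle b,c\rangle\cong\Z^2$ fixes exactly one vertex, because edge stabilisers are free. Since $H$ does not fix that vertex, one of $K_1,K_2$ fixes no vertex at all.

The group $\langle b,d\rangle$ preserves $\fix(c)$. None of its non-trivial elements $h$ fixes an edge of $\fix(c)$, because $\langle h,c\rangle\cong\Z^2$. Let $X=\Min(b)$ and $Y=X\cap\fix(c)$. We claim that
\[
Y\cap gY=\varnothing\quad\text{for some } g\in\langle b,d\rangle .
\]
If $b$ is elliptic then $Y$ is a single vertex. It is not fixed by $K_2$, so we can take $g=d$. If $b$ is hyperbolic then $Y$ is its axis and $dY$ is the axis of $b'=dbd^{-1}$. These lines do not share a ray, as otherwise $[b,b']\neq1$ would fix an edge of $Y$. So the projection of $Y$ to $dY$ is bounded, and a high power $g$ of $b'$ moves this projection off itself. This proves the claim.

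The subtrees $X$ and $gX$ are $c$-invariant. If they met, then $c$ would fix a vertex of their intersection, and this vertex would lie in $Y\cap gY$. So they are disjoint, and $c$ fixes the shortest path from $X$ to $gX$. Let $e_1$ and $e_2$ be the first and last edges of this path. Let $\Omega_1\supseteq X$ and $\Omega_2\supseteq gX$ be the half-trees that they cut off, which are disjoint and $c$-invariant.

By Lemma~\ref{lem:turn}(ii), the stabiliser of $e_1$ in $K_1$ is cyclic. It contains $c$, which is not a proper power in $K_1$, so it equals $\langle c\rangle$. Now $K_1$ preserves $X$, so any $k\in K_1\setminus\langle c\rangle$ sends $e_1$ to a different edge leaving $X$. Therefore $k\,\Omega_2\subseteq\Omega_1$. Since $gcg^{-1}=c$, the same argument gives $k\,\Omega_1\subseteq\Omega_2$ for all $k\in gK_1g^{-1}\setminus\langle c\rangle$. By Lemma~\ref{lem:pp}, $H$ contains
\[
K_1*_{\langle c\rangle}gK_1g^{-1}.
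\]
This is the group $A(P_5)$, with consecutive generators $a,b,c,gbg^{-1},gag^{-1}$, and it contains $A(P_4)$ as a retract.
\end{proof}

\section{Free products in non-ascending HNN-extensions}\label{sec:nonasc}

An HNN-extension is \emph{non-ascending} if both associated subgroups are proper in the base group.

\begin{prop}\label{prop:HNN}
Let $G$ be a non-ascending HNN-extension whose Bass--Serre tree $\cT$ contains a segment of positive length with cyclic stabiliser. Let $K\leqslant G$ be torsion-free with non-trivial centre. Then $K*\Z$ embeds in $G$, or $G$ commensurates an infinite cyclic subgroup of $K$.
\end{prop}

\begin{proof}
There are two $G$-orbits of half-trees, according to the direction of the deleted edge. Each vertex has at least two incoming and two outgoing edges, so every half-tree contains half-trees from both orbits. Consequently,
\begin{equation}\label{eq:move}
\text{any half-tree can be moved into any other by an element of $G$.}
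\end{equation}
In particular, any finite set of vertices can be moved into any half-tree.

Assume that $K*\Z$ does not embed in $G$. We claim that there are a segment $\sigma$ with cyclic stabiliser $C$ and a half-tree $U$ such that every vertex of $U$ is fixed by a non-trivial element of $K\cap C$.

Let $z\ne1$ be central in $K$ and let $X=\Min(z)$, a $K$-invariant subtree. If $X=\cT$ then $z$ acts trivially, since $\cT$ is not a line, and the claim is clear. So suppose that $X\neq\cT$. For a vertex $v\notin X$, let $U_v$ be the half-tree consisting of the vertices whose geodesic to $X$ passes through $v$.

Every such $v$ has non-trivial stabiliser in $K$. For otherwise $kU_v\cap U_v=\varnothing$ for all $k\in K\setminus\{1\}$. Let $U_v'$ be the complementary half-tree, and use \eqref{eq:move} to find $g$ with $gU_v'\subseteq U_v$. Taking complements gives $g^{-1}U_v'\subseteq U_v$ as well. Thus non-trivial elements of $K$ send $U_v$ into $U_v'$, and those of $gKg^{-1}$ send $U_v'$ into $U_v$. By Lemma~\ref{lem:pp}, $G$ contains $K*K$ and hence $K*\Z$, contrary to our assumption.

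Now take a segment $\sigma=[p,q]$ with cyclic stabiliser and $p\ne q$. Its first edge cuts off a half-tree containing $q$. By \eqref{eq:move}, after translating $\sigma$ we may assume that this half-tree is disjoint from $X$. Then the geodesic from $X$ to any vertex $v\in U_q$ contains $\sigma$. An element of $K$ that fixes $v$ fixes this geodesic, and so lies in the stabiliser $C$ of $\sigma$. This proves the claim, with $U=U_q$.

It follows that $C$ and $K\cap C$ are infinite cyclic, and that every finite subset of $U$ is fixed by a non-trivial element of $C$. Given $g\in G$, we can move $\sigma\cup g\sigma$ into $U$, so its stabiliser $C\cap gCg^{-1}$ is non-trivial. Therefore $G$ commensurates $C$, and with it $K\cap C$.
\end{proof}

\section{Free products in ascending HNN-extensions of free groups}\label{sec:asc}

\begin{prop}\label{prop:asc}
Let $\theta$ be an injective endomorphism of a finitely generated free group $N$, and let
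\[
G=\langle N,s\mid sgs^{-1}=\theta(g)\text{ for all } g\in N\rangle .
\]
If $K\leqslant G$ is isomorphic to $\Z^2$ or to $F_2\times\Z$, then $K*\Z$ embeds in $G$, or some infinite cyclic subgroup of $K$ is commensurated by a finite index subgroup of $G$.
\end{prop}

\begin{proof}
We are free to replace $K$ by a conjugate, or by a subgroup isomorphic to $K$. Define $\chi\colon G\to\Z$ by $\chi(s)=1$ and $\chi(N)=\{0\}$. Its kernel $\bigcup_{i\geq0}s^{-i}Ns^i$ is locally free, so it does not contain $\Z^2$. Hence it does not contain the centre of $K$: when $K\cong F_2\times\Z$, the centre and any non-trivial commutator generate $\Z^2$. Choose a central element $z\in K$ with $\chi(z)>0$. The group $K\cap\ker\chi$ contains a free subgroup $F$ of rank $1$ if $K\cong\Z^2$, and of rank $2$ otherwise. So we may assume that $K=F\times\langle z\rangle$. After conjugating by a power of $s$, we may also assume that $F$ and $zs^{-\chi(z)}$ lie in $N$. In particular, $zNz^{-1}\leqslant N$.

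If $N$ is cyclic then $G$ commensurates $N$, and hence $F$. So assume that $N$ is non-abelian. For $f\in N\setminus\{1\}$, write $f_i=z^ifz^{-i}$. We will use the following criterion:
\begin{equation}\label{eq:crit}
\begin{gathered}
\text{if $F,\langle f_0\rangle,\langle f_1\rangle,\dots$ generate their free product,}\\
\text{then }\langle K,f\rangle\cong K*\Z .
\end{gathered}
\end{equation}
Indeed, the normal closure $R$ of $F\cup\{f\}$ in the abstract free product $K*\langle f\rangle$ is the free product of $F$ and the groups $\langle f_i\rangle$, $i\in\Z$. Conjugating by powers of $z$ shows that the natural map $K*\langle f\rangle\to G$ is injective on $R$. Its kernel lies in $R$ because $\chi(z)\neq0$.

\medskip\noindent\emph{Case 1: $\theta$ is not surjective.}
Then $zNz^{-1}$ is a proper subgroup of $N$ of the same rank, so it has infinite index by Schreier's formula. By M.~Hall's theorem there is $f\in N\setminus\{1\}$ with $\langle f,zNz^{-1}\rangle=\langle f\rangle*zNz^{-1}$. By induction on $i$, the groups $\langle f_0\rangle,\dots,\langle f_{i-1}\rangle$ and $z^iNz^{-i}$ generate their free product. Since $F\leqslant z^iNz^{-i}$ for all $i$, criterion \eqref{eq:crit} applies.

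\medskip\noindent\emph{Case 2: $\theta$ is an automorphism.}
Now $N$ is normal in $G$. We first find a finite index subgroup of $G$ with a homomorphism onto $\Z$ that kills $K$.

Choose $u\in F\setminus\{1\}$ and an element $v\in N$ that does not commute with $u$. The elements $u_i=v^iuv^{-i}$, $i=0,1,2$, freely generate a free group, so by M.~Hall's theorem they belong to a basis of a finite index subgroup $N_1\leqslant N$. Let $N_0\leqslant N_1$ be characteristic and of finite index in $N$. Choose $n\geq1$ such that $N/N_0$ has exponent dividing $n$ and is centralised by $z^n$. Replace $z$, and the elements of a basis of $F$, by their $n$-th powers. Then $F\leqslant N_0$, and $K$ lies in the finite index subgroup
\[
G_0=N_0\rtimes\langle z\rangle\leqslant G .
\]
The classes of $u_0^n,u_1^n,u_2^n$ in $H_1(N_0;\Q)$ are linearly independent, since their images in $H_1(N_1;\Q)$ are. They are fixed by $z$, because $zu_i^nz^{-1}$ is the conjugate of $u_i^n$ by $zv^iz^{-1}v^{-i}\in N_0$. So the kernel of $z-1$ on $H_1(N_0;\Q)$ has dimension at least $3$, and hence so does the cokernel. As $F$ has rank at most $2$, there is a $z$-invariant epimorphism $\psi\colon N_0\to\Z$ vanishing on $F$. Extend it to $G_0$ by setting $\psi(z)=0$, and pick $x\in N_0$ with $\psi(x)=1$.

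The group $G_0$ is finitely presented. By Theorem~\ref{thm:BS}, it is an HNN-extension, with stable letter $x$, of a finitely generated subgroup $B\leqslant\ker\psi$. Put
\[
L=\langle B,K\rangle\cap N_0,\qquad\text{so that}\qquad \langle B,K\rangle=L\rtimes\langle z\rangle .
\]
The group $L$ is free and $F\leqslant L\leqslant\ker\psi$. There are two possibilities.

\smallskip
\emph{Suppose that $L$ is finitely generated.} In a Cayley tree of $N_0$, the $L$-translates of the segments joining $1$ to the generators of $L$ form an $L$-invariant subtree. On its vertices $|\psi|$ is bounded, say by $r$. It contains the axis of every non-trivial element of $L$, and on its translate by $x^m$ we have $\psi\geq m-r$. Hence $L\cap x^mLx^{-m}=\{1\}$ for $m>2r$. It follows that $B\cap x^mBx^{-m}$ meets $N_0$ trivially, and so is cyclic.

This intersection is the stabiliser of a segment of length $m$ in the Bass--Serre tree of our splitting of $G_0$. The splitting is non-ascending. Otherwise one of $B$ and $x^mBx^{-m}$ would contain the other, so $B$ would be cyclic and $G_0$ would be solvable, whereas $N_0$ is a non-abelian free group. Proposition~\ref{prop:HNN}, applied to $K\leqslant G_0$, now gives the result.

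\smallskip
\emph{Suppose that $L$ is not finitely generated.} Then $H_1(L;\Q)$ is infinite-dimensional. It is finitely generated as a $\Q[z^{\pm1}]$-module, because $L\rtimes\langle z\rangle$ is a finitely generated group. So the class of some $f\in L$ generates a free submodule of rank one.

Let $D$ be a free factor of $L$ of least rank that contains $F$; this rank is finite. The intersection $D\cap zDz^{-1}$ contains $F$ and is a free factor of both $D$ and $zDz^{-1}$, so $zDz^{-1}=D$. Thus $H_1(D;\Q)$ is a finite-dimensional submodule of $H_1(L;\Q)$, and it meets the free submodule above trivially. Therefore a basis of $D$, together with $f_0,f_1,\dots$, is linearly independent in $H_1(L;\Q)$. Any $j$ of these elements generate a free group of rank at least $j$, and so form a basis of it. As $F\leqslant D$, criterion \eqref{eq:crit} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

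\begin{proof}[Proof of Theorem~\ref{thm:free}]
Since $G$ contains $\Z^2$, it has a Magnus splitting by Theorem~\ref{thm:MM}(i). If this is non-ascending, then two edges with a common initial vertex form a segment with cyclic stabiliser, by Lemma~\ref{lem:turn}(i), and Proposition~\ref{prop:HNN} applies. Otherwise the base group equals one of its Magnus subgroups, so it is free of finite rank, and Proposition~\ref{prop:asc} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T(\Gamma)$ be embedded in a one-relator group $G$. If $\Gamma$ contains a path on four vertices, then $G$ contains $T(P_4)$, and we conclude by Proposition~\ref{prop:P4} and Theorem~\ref{thm:KK}.

Otherwise each component of $\Gamma$ is a star, whose right-angled Artin group is $F_r\times\Z$ for some $r\geq0$. If $\Gamma$ contains a path $a,b,c$, let $K=\langle a^n,b,c^n\rangle\cong F_2\times\Z$ be given by Proposition~\ref{prop:P3}. If it does not, let $K=\langle a,b\rangle\cong\Z^2$ for an edge $\{a,b\}$. In either case the centre of $K$ lies in $\langle a,b\rangle$, and the right-angled Artin group of every component embeds in $K$. So we may assume that $\Gamma$ has a vertex $t$ outside the component of $a$.

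Suppose that an infinite cyclic subgroup $C\leqslant K$ is commensurated by a finite index subgroup of $G$. Then $C$ is central in $K$, since no finite index subgroup of $F_2$ commensurates an infinite cyclic subgroup. Thus $C\leqslant\langle a,b\rangle$, and $C\cap t^mCt^{-m}\neq\{1\}$ for some $m\geq1$. This contradicts Lemma~\ref{lem:monoid}(iv).

By Theorem~\ref{thm:free}, $G$ therefore contains $K*\Z$. The conjugates of $K$ by the elements of the factor $\Z$ generate their free product. Since $A(\Gamma)$ is a free product of finitely many groups that embed in $K$, it embeds in $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
C.~R. Abbott and F.~Dahmani, \emph{Property $P_{naive}$ for acylindrically hyperbolic groups}, Math. Z. \textbf{291} (2019), 555--568.

\bibitem{Bagh}
G.~H. Bagherzadeh, \emph{Commutativity in one-relator groups}, J. London Math. Soc. (2) \textbf{13} (1976), 459--471.

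\bibitem{BW}
J.~Bamberger and D.~T. Wise, \emph{Failure of the finitely generated intersection property for ascending HNN extensions of free groups}, arXiv:2201.12580, 2022.

\bibitem{Bieri}
R.~Bieri, \emph{Homological dimension of discrete groups}, second ed., Queen Mary College Mathematics Notes, London, 1981.

\bibitem{BS}
R.~Bieri and R.~Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. \textbf{53} (1978), 258--278.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer-Verlag, 1999.

\bibitem{Button}
J.~O. Button, \emph{Large groups of deficiency 1}, Israel J. Math. \textbf{167} (2008), 111--140.

\bibitem{DD}
W.~Dicks and M.~J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{FGNB}
I.~Foniqi, R.~D. Gray, and C.-F. Nyberg-Brodda, \emph{Membership problems for positive one-relator groups and one-relation monoids}, arXiv:2305.15672, 2023.

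\bibitem{GH}
A.~Genevois and C.~Horbez, \emph{Acylindrical hyperbolicity of automorphism groups of infinitely ended groups}, J. Topol. \textbf{14} (2021), 963--991.

\bibitem{Gray}
R.~D. Gray, \emph{Undecidability of the word problem for one-relator inverse monoids via right-angled Artin subgroups of one-relator groups}, Invent. Math. \textbf{219} (2020), 987--1008.

\bibitem{KPS}
A.~Karrass, A.~Pietrowski, and D.~Solitar, \emph{Finite and infinite cyclic extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973), 458--466.

\bibitem{KK}
S.~Kim and T.~Koberda, \emph{Embedability between right-angled Artin groups}, Geom. Topol. \textbf{17} (2013), 493--530.

\bibitem{Kr}
P.~H. Kropholler, \emph{Baumslag--Solitar groups and some other groups of cohomological dimension two}, Comment. Math. Helv. \textbf{65} (1990), 547--558.

\bibitem{LS}
R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer-Verlag, 1977.

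\bibitem{MO}
A.~Minasyan and D.~V. Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. \textbf{362} (2015), 1055--1105.

\bibitem{MV}
A.~Minasyan and M.~Valiunas, \emph{Right-angled Artin subgroups and free products in one-relator groups}, arXiv:2404.15479, 2024.

\bibitem{NB}
C.-F. Nyberg-Brodda, \emph{SQ-universality and bounded cohomology of subgroups of one-relator groups}, arXiv:2612.13546, 2026.

\bibitem{Osin}
D.~V. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.

\end{thebibliography}

\end{document}
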